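# The capacity of noncoherent MIMO channels to within a constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a MIMO channel whose unknown matrix depends polynomially on a random state that lies on a real algebraic variety and has finite entropy rate. We show that, at every SNR, its capacity is within a constant of the logarithm of an explicit volume integral. The constant does not depend on the channel gains. It follows that the capacity is $r\log P+k\log\log P+O(1)$, with $r$ rational and computable and $k$ an integer. We evaluate the integral for the MIMO channel with transmit and receive phase noise, which settles the problem left open by Yang and Shamai. We also find a double-logarithmic term in classical block fading, determine the SIMO correlated block-fading pre-log for every covariance, and give a channel on which dimension counting fails.

## 1. Previous results

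High-SNR capacity without channel knowledge has been found one model at a time. Write $P$ for the SNR, $n_t,n_r$ for the numbers of antennas, and $L$ for the length of a fading block. Rates for block models are per block.

- **Fading with finite entropy rate.** The capacity is $\log\log P+O(1)$ (Lapidoth and Moser [2]). With a prescribed pattern of zero entries, the leading term is an integer multiple of $\log\log P$ (Lapidoth [4]).
- **Block fading.** The pre-log is $m_*(L-m_*)$, where $m_*=\min\{n_t,n_r,\lfloor L/2\rfloor\}$ (Zheng and Tse [5]; Ngo, Yang and Guillaud [7] for non-Gaussian laws). The sharp expansions in [5, 6] leave out $1<L<2\min\{n_t,n_r\}$.
- **Correlated block fading of rank $Q$.** The single-antenna pre-log is $L-Q$ (Liang and Veeravalli [8]). The SIMO pre-log is $\min\{L-1,n_r(L-Q)\}$ under a nondegeneracy condition on the covariance (Morgenshtern et al. [9]). Exact pre-logs are also known, given enough antennas, for generic MIMO correlation [10] and for sparse multipath [11].
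- **Phase noise.** The scalar pre-log is $1/2$ (Lapidoth [3]). With separate phase noise at every transmit and receive antenna, Yang and Shamai [1] proved
$$\tfrac12\min\{n_t,\lceil n_r/2\rceil\}\le r\le\tfrac12\min\{n_t,(n_r-2)^++1\}.$$
They left the range $4\le n_r\le 2n_t-2$ open and conjectured that the upper bound is loose.

The converses rely on output distributions or entropy estimates designed for the particular model. Finding a suitable output distribution is the obstacle identified in [1]. To my knowledge, no general characterization was known, even of the pre-log of Gaussian fading with an arbitrary singular covariance. This paper constructs an output distribution and a matching input distribution for all algebraic models at once.

## 2. Results

Logarithms are natural, and complex spaces are regarded as real ones.

Let $\mathcal S\subset\mathbb R^p$ be an irreducible real algebraic set of dimension $d$. Let $H(s)$ be an $n\times m$ matrix of real polynomials of degree at most $\delta$. The channel is
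$$Y_t=H(S_t)X_t+Z_t. \tag{1}$$
Put $U_t=(S_t,Z_t)\in\mathcal U=\mathcal S\times\mathbb R^n$ and $D=d+n$. Entropy on $\mathcal U$ is taken with respect to $D$-dimensional Hausdorff measure $\sigma$.

Throughout, $(U_t)$ is stationary, independent of the message, and unknown to both terminals. We assume that it is *regular*: for some $\gamma<\infty$,
$$\mathbb E\log(1+|U_1|)\le\gamma,\qquad h(U_t\mid U^{t-1})\ge-\gamma\quad\text{for all }t.$$
For example, $Z_t$ may be white Gaussian noise and $S_t$ an independent process with finite power and finite entropy rate.

Taking $\mathcal S$ to be a vector space gives Rayleigh, Ricean and correlated block fading, with one block as one channel use. Tori give all the phase-noise models of [1]. Unknown unitary matrices and low-rank matrices are also covered.

Let $C_N(P)=\frac1N\sup I(X^N;Y^N)$ under the constraint $\frac1N\sum_t\mathbb E|X_t|^2\le P$. All our bounds are uniform in $N$. We write $C(P)$ for any limit point as $N\to\infty$.

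A *patch* is a compact semialgebraic set $K\subset\mathcal S$ of dimension $d$ consisting of nonsingular points. Fix any patch, and define
$$T_x=\{H(s)x+z:\ s\in K,\ |z|\le1\},$$
$$V(A)=\int_{\mathbb R^n}\ \sup_{|x|\le A}\frac{\mathbf 1\{y\in T_x\}}{\operatorname{vol}T_x}\,dy. \tag{2}$$

**Theorem 1 (constant gap).** There is a constant $c$, depending only on $\mathcal S,K,m,n,\delta,\gamma$, such that for all $P>0$ and $N\ge1$,
$$\bigl|C_N(P)-\log V(\sqrt P)\bigr|\le c.$$
The lower bound is attained by i.i.d. inputs with $|X_t|^2\le P$. The upper bound also holds with noiseless feedback. Moreover, up to factors depending on the same data,
$$\operatorname{vol}T_x\asymp\max_{s\in K}\det(I+\Lambda_{x,s}\Lambda_{x,s}^{\mathsf T})^{1/2}, \tag{3}$$
where $\Lambda_{x,s}$ is the differential of $s\mapsto H(s)x$ on the tangent space of $\mathcal S$ at $s$.

The constant does not depend on the coefficients of $H$. In particular, for memoryless Gaussian fading with any mean and covariance, in standard Gaussian noise, the gap depends only on the numbers of antennas.

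**Theorem 2 (high-SNR law).** There are a rational $r\ge0$ and an integer $k\ge0$, depending only on $\mathcal S$ and $H(\cdot)$, such that
$$C(P)=r\log P+k\log\log P+O(1).$$
If $H$ and generators of the ideal of $\mathcal S$ are given with real algebraic coefficients, an algorithm computes $r$.

Thus the state law, memory, feedback and a peak constraint affect only the bounded term.

Model B1 of [1] is
$$Y=\operatorname{diag}(e^{\mathrm i\phi})\,H_0\operatorname{diag}(e^{\mathrm i\theta})\,X+Z,$$
where $H_0=(h_{aj})\in\mathbb C^{n_r\times n_t}$ is fixed and the phases $(\phi,\theta)$ have finite entropy rate. Put $q=\min\{n_r,2n_t-1\}$ and $g_{aj}=h_{aj}/h_{a1}$. The following conditions hold outside a proper real algebraic set.

- **(G1)** Every square submatrix of $H_0$ is nonsingular.
- **(G2)** The $q\times q$ matrix whose $a$-th row consists of the first $q$ terms of $1,\operatorname{Re}g_{a2},\operatorname{Im}g_{a2},\operatorname{Re}g_{a3},\dots$ is nonsingular.

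**Theorem 3 (MIMO phase noise).** Under (G1) and (G2),
$$C(P)=\tfrac12\min\{n_t,\lceil n_r/2\rceil\}\log P+k\log\log P+O(1),$$
where $k=1$ if $n_r$ is even and $n_r<2n_t$, and $k=0$ otherwise.

**Theorem 4 (three fading models).** In each part, $S$ ranges over the whole complex vector space.

**(a)** Let $Y=XS+Z$, with $X\in\mathbb C^{L\times n_t}$ and $S\in\mathbb C^{n_t\times n_r}$. Then $r=m_*(L-m_*)$. Also $k=1$ if $L$ is odd and $L<2\min\{n_t,n_r\}$, and $k=0$ otherwise.

**(b)** Let $Y=\operatorname{diag}(X)BS+Z$, with $S\in\mathbb C^{Q\times n_r}$ and any $B\in\mathbb C^{L\times Q}$ of rank $Q$. Let $\mathcal B$ be the column space of $B$. For generic $b_1,\dots,b_{n_r}\in\mathcal B$,
$$r=L-\dim_{\mathbb C}\{\xi\in\mathbb C^L:\operatorname{diag}(\xi)b_a\in\mathcal B\text{ for all }a\}.$$

**(c)** Let $Y_j=X_0S_j+X_1S_{j-1}+Z_j$ for $1\le j\le L$, with $S_0=0$ and $L\ge2$. Then $r=1-1/L$ and $k=0$. Yet for i.i.d. Gaussian $S$ and $Z$, every input obtained by multiplying a fixed finite-power random vector by $\sqrt P$ achieves only $o(\log P)$.

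In (a), the new statement is the value of $k$. It shows that the remainder in the Zheng–Tse formula can be unbounded for $L>1$, for example when $L=3$ and $n_t=n_r=2$. Part (c) shows that the pre-log is not in general a difference of dimensions.

**Sources of the method.** The integral (2) has the form of Shtarkov's normalized maximum likelihood [12]. We use its integrand in the duality bound of [2]. The main work is achievability. It combines a semialgebraic selection with a polynomial Jacobian, an idea used by Katz and Rogers [13] in work on the Kakeya problem. Entropy bounds through finite-to-one maps and integrable log-Jacobians appear in [9, 10].

## 3. Preliminaries

In Sections 3 and 4, $c$ denotes a large constant that may change from line to line. It and all implied constants depend only on the data listed in Theorem 1. The coefficients of $H$ are treated as parameters of semialgebraic families.

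### Standard facts

We use the following facts from real algebraic geometry [14, 15, 17].

**(F1)** First-order definitions preserve semialgebraicity. A semialgebraic family of nonempty sets has a semialgebraic selection. A semialgebraic map on a subset of $\mathbb R^n$ is $C^1$ on an open subset of full measure. These statements hold uniformly in parameters.

**(F2)** The members of a semialgebraic family have boundedly many connected components. In particular, for a family of $C^1$ maps between manifolds of equal dimension, each point has boundedly many preimages at which the Jacobian is nonzero.

**(F3)** A positive semialgebraic function of one variable is asymptotic at infinity to a constant times a rational power.

**(F4)** A polynomial that is not identically zero on $\mathcal U$ vanishes on a subset of dimension less than $D$.

**(F5)** For $E$ in a semialgebraic family of subsets of $\mathcal U$, $\sigma(E)$ is at most $c$ times the sum of the volumes of its coordinate projections to $\mathbb R^D$. This follows from the area formula and (F2).

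**(F6)** If a member of a semialgebraic family lies in $[-R,R]^D$ and contains no open ball of radius $\epsilon\le R$, its volume is at most $cR^{D-1}\epsilon$. Indeed, it lies within distance $\epsilon$ of a hypersurface of bounded degree, so Wongkew's bound [16] applies.

### Coordinates

Given a nonsingular point of $\mathcal S$, choose $p-d$ polynomials vanishing on $\mathcal S$ whose Jacobian has a maximal minor $b(s)$ that is nonzero at that point. If $p=d$, take $b=1$.

On $\mathcal U^\circ=\mathcal U\cap\{b\ne0\}$, the remaining $d$ coordinates of $s$, together with $z$, define a local diffeomorphism $\pi:\mathcal U^\circ\to\mathbb R^D$. By (F4), $\mathcal U^\circ$ has full measure. All derivatives $\partial_i$ on $\mathcal U^\circ$ refer to these coordinates. By Cramer's rule, $b\,\partial_if$ is a polynomial of degree at most $\deg f+c$ whenever $f$ is a polynomial.

Let $\lambda$ be the pullback of Lebesgue measure under $\pi$. For $R\ge2$, put
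$$\tau(u)=\max\{2,|u|,1/|b(u)|\},\qquad\mathcal U_R=\{u\in\mathcal U^\circ:\tau(u)\le R\}.$$
The sets $\mathcal U_R$ are compact, and $1\le d\sigma/d\lambda\le\tau^c$.

Let $\nu$ be the probability measure proportional to $(1+|u|)^{-D-1}\sigma$. By (F5) it is well defined and $\nu(|u|>R)\le c/R$. For a random point $U$ of $\mathcal U$, put
$$\kappa(U)=1+\mathrm{KL}(P_U\Vert\nu).$$
We consider only $U$ with $\kappa(U)<\infty$.

Let $\mathcal F$ be the space of polynomial functions on $\mathcal U$ of degree at most a fixed bound, large enough to include the determinants below. Give it a Euclidean norm. Then
$$|f(u)|\le\tau(u)^c\,\|f\|\qquad(f\in\mathcal F). \tag{4}$$

### Three lemmas

**Lemma 1.** For nonzero $f\in\mathcal F$, each of
$$\mathbb E\Bigl|\log\frac{|f(U)|}{\|f\|}\Bigr|,\qquad\mathbb E\log\tau(U),\qquad|h_\lambda(U)|$$
is at most $c\kappa(U)$. Here $h_\lambda$ is entropy with respect to $\lambda$.

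*Proof.* For $\|f\|=1$, let $E(f,R,\epsilon)=\{u\in\mathcal U:|u|\le R,\ |f(u)|\le\epsilon\}$. Let $\epsilon(R)$ be the infimum of those $\epsilon\in(0,1]$ for which some coordinate projection to $\mathbb R^D$ of some such set contains an open ball of radius $R^{-D}$. Put $\epsilon(R)=1$ if there are none.

Suppose $\epsilon(R)=0$. Along a sequence $\epsilon_j\to0$, we may assume that the projection is fixed and that the polynomials and the centres of the balls converge. By compactness, the zero set of the limiting polynomial projects onto a set containing a ball. That polynomial has norm one, contradicting (F4).

So $\epsilon(R)$ is positive and semialgebraic. By (F3), there is $a>0$ with $\epsilon(R)>R^{-a}$ for large $R$. Now (F5), (F6) and the tail bound on $\nu$ give
$$\nu(|f|\le R^{-a})\le c/R\qquad\text{uniformly over }\|f\|=1.$$

Apply this also to $b$, and use (4). For a fixed $\eta>0$, both $g=\log\tau$ and $g=\bigl|\log|f|\bigr|$ then satisfy $\int e^{\eta g}d\nu\le c$. The variational inequality for relative entropy gives $\eta\,\mathbb Eg(U)\le\mathrm{KL}(P_U\Vert\nu)+\log c$. This proves the first two bounds.

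For the third, use $h_\lambda(U)=-\mathrm{KL}(P_U\Vert\nu)-\mathbb E\log\frac{d\nu}{d\lambda}(U)$ and $|\log\frac{d\nu}{d\lambda}|\le c\log\tau$. ∎

**Lemma 2.** Let $\Omega$ be $\mathcal U^\circ$ with measure $\lambda$, or its product with an open Euclidean set. Let $W\in\Omega$ have finite entropy. Let $\Phi=(\Phi_1,\Phi_2):\Omega\to\mathbb R^n\times\mathbb R^{\dim\Omega-n}$ be a $C^1$ map from a fixed semialgebraic family, with Jacobian $J$. Suppose that $\log(1+|\Phi(W)|)$ and the negative part of $\log|J(W)|$ are integrable. Then
$$h(\Phi_1(W))\ge h(W)+\mathbb E\log|J(W)|-c-c\,\mathbb E\log(1+|\Phi_2(W)|).$$

*Proof.* Since $J(W)\ne0$ almost surely, $\Phi_1(W)$ has a density $q_1$. Let $q_2$ be the density on the second factor proportional to $(1+|\cdot|)^{-\dim\Omega-1}$. By the area formula and (F2),
$$\int_\Omega q_1(\Phi_1)\,q_2(\Phi_2)\,|J|\le c.$$
Apply Gibbs' inequality to the law of $W$ and this integrand. ∎

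**Lemma 3.** Let $E$ lie in $\mathcal U_R$ or in a Euclidean ball of radius $R$. Let $\Psi$ be a $C^1$ map from a neighbourhood of $E$ to $\mathbb R^n$, with $(E,\Psi)$ in a fixed semialgebraic family. If all $n\times n$ minors of $\partial\Psi$ are at most $\mu$ in modulus on $E$, then $\operatorname{vol}\Psi(E)\le cR^n\mu$.

*Proof.* In the Euclidean case, let $\pi$ be the identity. Choose a semialgebraic section $\omega:\Psi(E)\to E$. Differentiating $\Psi(\omega(y))=y$ and applying Cauchy–Binet gives, almost everywhere,
$$1\le\mu\sum_{|I|=n}|\det(\pi_I\omega)'(y)|.$$
Here $\pi_I$ lists the coordinates indexed by $I$. Each term in the sum has integral at most $cR^n$, by the area formula and (F2). ∎

## 4. Proof of Theorem 1

Write $G(x,u)=H(s)x+z$ for $u=(s,z)$. Until Step 5, assume that $b$ does not vanish on $K$. Then $E_0=K\times\{|z|\le1\}$ lies in some $\mathcal U_{R_0}$. Let $U^0$ have law $\nu$ conditioned on $E_0$, so that $\kappa(U^0)\le c$.

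### Step 1. Conditional entropy

For $I\subset\{1,\dots,D\}$ with $|I|=n$, put
$$f_{I,x}=b^n\det\bigl(\partial_iG(x,\cdot)\bigr)_{i\in I}\in\mathcal F,\qquad v(x)^2=\sum_I\|f_{I,x}\|^2.$$
The function $v^2$ is a polynomial in $x$ and the coefficients of $H$. Taking $I$ to index the noise coordinates shows that $v\ge1/c$. Each $f_{I,x}$ is homogeneous in $x$, so $v(tx)\ge v(x)$ for $t\ge1$.

Lemma 3 and (4) give
$$\operatorname{vol}G(x,\mathcal U_R)\le R^cv(x). \tag{5}$$
We claim that, for every $x$ and $U$,
$$|h(G(x,U))-\log v(x)|\le c\kappa(U). \tag{6}$$

For the lower bound, choose $I$ with $\|f_{I,x}\|\ge v(x)/c$. The map $u\mapsto(G(x,u),\pi_{I^c}u)$ has Jacobian $\pm f_{I,x}/b^n$. Apply Lemma 2 and bound each term by Lemma 1.

For the upper bound, (5) shows that
$$\sum_{j\ge1}2^{-j}\,\frac{\mathbf 1_{G(x,\mathcal U_{2^j})}}{2^{cj}v(x)}$$
has integral at most one. At $G(x,u)$, its negative logarithm is at most $\log v(x)+c\log\tau(u)$. Gibbs' inequality and Lemma 1 finish the proof of (6).

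Since $T_x=G(x,E_0)$, we have $h(G(x,U^0))\le\log\operatorname{vol}T_x$. With (5) and (6), this gives
$$\operatorname{vol}T_x\asymp v(x). \tag{7}$$
By (F4), the supremum over $E_0$ is a norm on $\mathcal F$. Equivalence of norms and Cauchy–Binet now turn (7) into (3).

For a compact semialgebraic set $E$ with $E_0\subset E\subset\mathcal U$, define
$$w_{A,E}(y)=\max\{1/v(x):|x|\le A,\ y\in G(x,E)\},\qquad V(A,E)=\int w_{A,E},$$
with $\max\emptyset=0$. The function $w_{A,E}$ is semialgebraic, bounded and compactly supported. By (7), $V(A,E_0)\asymp V(A)$.

### Step 2. Achievability

**Proposition.** For every $A>0$ and $R\ge R_0$, there is an input $X$ with $|X|\le A$ such that, for every $U$ independent of $X$,
$$I(X;G(X,U))\ge\log V(A,\mathcal U_R)-c\kappa(U)-c\log R. \tag{8}$$

*Proof.* Write $w=w_{A,\mathcal U_R}$. For each $y$ with $w(y)>0$, select $\xi(y)$ and $\omega(y)$ such that
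$$|\xi(y)|\le A,\quad\omega(y)\in\mathcal U_R,\quad G(\xi(y),\omega(y))=y,\quad w(y)=1/v(\xi(y)).$$
By (F1), the selection can be made semialgebraic jointly in $y,A,R$ and the coefficients of $H$. It is $C^1$ on an open set $O$ of full measure in $\{w>0\}$.

Draw $W$ with density $w/V(A,\mathcal U_R)$, independently of $U$. Transmit $X=\xi(W)$, and let $Y=G(X,U)$. Then
$$h(W)=\log V(A,\mathcal U_R)+\mathbb E\log v(X). \tag{9}$$

If the state were $\omega(W)$, the output would be $W$. We show that replacing this state by the independent state $U$ loses little entropy. On $O\times\mathcal U^\circ$, consider
$$\Phi(y,u)=\bigl(G(\xi(y),u),\ \pi u-\pi\omega(y)\bigr).$$
By a Schur complement, its Jacobian is
$$J_y(u)=\det\Bigl(H(s)\,\xi'(y)+\partial_uG(\xi(y),u)\,(\pi\omega)'(y)\Bigr).$$
This has two properties.

1. For fixed $y$, the function $b^nJ_y$ belongs to $\mathcal F$, however large the derivatives of the selection are.
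2. $J_y(\omega(y))=1$, by differentiating $G(\xi(y),\omega(y))=y$.

Since $\omega(y)\in\mathcal U_R$, these properties and (4) imply $\|b^nJ_y\|\ge R^{-c}$. By Lemma 1, the negative part of $\log|J_y(U)|$ has expectation at most $c\kappa(U)+c\log R$, uniformly in $y$.

The second component of $\Phi(W,U)$ has norm at most $|U|+R$. The pair $(W,U)$ has entropy $h(W)+h_\lambda(U)$. Lemmas 1 and 2 therefore give
$$h(Y)\ge h(W)-c\kappa(U)-c\log R.$$
By (6), $h(Y\mid X)\le\mathbb E\log v(X)+c\kappa(U)$. Subtracting and using (9) proves (8). ∎

Regularity gives $\kappa(U_1)\le c$. Take $R=R_0$ and use independent copies of $X$. Then
$$I(X^N;Y^N)\ge\sum_tI(X_t;Y_t)\ge N(\log V(A)-c).$$
With $A=\sqrt P$, this is the lower bound of Theorem 1.

### Step 3. Large states and large inputs

Suppose that $|X|\le A$ and $Y=G(X,U^0)$, with $U^0$ independent of $X$. Then $w_{A,E_0}(Y)\ge1/v(X)$. Gibbs' inequality and (6) give
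$$I(X;Y)\le\log V(A,E_0)+c.$$
Comparing this with (8) for $U=U^0$ yields $V(A,\mathcal U_R)\le R^cV(A)$.

Next let $t\ge1$. If $ty=G(tx,(s,z))$ with $(s,z)\in\mathcal U_R$, then $y=G(x,(s,z/t))$ and $(s,z/t)\in\mathcal U_R$. Since $v(tx)\ge v(x)$, it follows that $w_{tA,\mathcal U_R}(ty)\le w_{A,\mathcal U_R}(y)$. Hence
$$V(tA,\mathcal U_R)\le t^nR^c\,V(A)\qquad(t\ge1,\ R\ge R_0). \tag{10}$$

### Step 4. Converse

Let $A=\sqrt P$ and $E_j=\mathcal U_{2^jR_0}$ for $j\ge1$. Use the output density
$$q_*=\sum_{i,j\ge1}2^{-i-j}\,\frac{w_{2^iA,E_j}}{V(2^iA,E_j)}.$$
Given $x$ and $u\in\mathcal U^\circ$, keep only the term with the least $i,j$ such that $|x|\le2^iA$ and $u\in E_j$. By (10),
$$-\log q_*(G(x,u))\le\log V(A)+\log v(x)+c\log\tau(u)+c|x|^2/P. \tag{11}$$

Let $M$ be the message together with any encoder randomness, and let $X_t$ be a function of $(M,Y^{t-1})$. Without feedback, we may take $M=X^N$. Since $Y^{t-1}$ is a function of $(M,U^{t-1})$,
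$$I(M;Y^N)\le\sum_t\bigl[h(Y_t)-h(Y_t\mid M,U^{t-1})\bigr].$$

By (11) and Lemma 1,
$$h(Y_t)\le\log V(A)+\mathbb E\log v(X_t)+c+c\,\mathbb E|X_t|^2/P.$$

Given $(M,U^{t-1})$, the input $X_t$ is fixed and $U_t$ has law $P_{U_t\mid U^{t-1}}$. The mean of $\kappa$ over these conditional laws is at most
$$c-h(U_t\mid U^{t-1})+(D+1)\,\mathbb E\log(1+|U_t|),$$
which is bounded by regularity. So (6) gives $h(Y_t\mid M,U^{t-1})\ge\mathbb E\log v(X_t)-c$.

Summing over $t$ and using the power constraint gives $I(M;Y^N)\le N(\log V(A)+c)$.

### Step 5. General patches

A general patch $K$ contains a small patch $K_0$ and is covered by finitely many patches $K_j$, each of the kind already treated for some choice of $b$. The corresponding functions $v$ are all comparable, by (6) with $U\sim\nu$. Hence (7) and (3) hold for $K$, and
$$V_{K_0}\lesssim V_K\lesssim\sum_jV_{K_j}.$$
The theorem for these patches therefore implies it for $K$. ∎

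## 5. Proof of Theorem 2

From now on $H$ is fixed, constants may depend on it, and $A$ is large.

**The expansion.** The number $V(A,E_0)$ is the volume of the semialgebraic set $\{(y,t):0<t<w_{A,E_0}(y)\}$. We use the theorem of Comte, Lion and Rolin [18]: in a semialgebraic family of sets of finite volume, the volume is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms.

A globally subanalytic function of one variable has a convergent Puiseux expansion at infinity. So $V(A,E_0)$ is a polynomial in $\log A$ whose coefficients are convergent Puiseux series. Its leading term gives
$$V(A)\asymp A^{2r}(\log A)^k,$$
with $r$ rational and $k$ a nonnegative integer. Since $V\ge1$, we have $r\ge0$. Theorem 1 gives the expansion of $C(P)$.

**The algorithm.** Put $f_n(A,y)=w_{A,E_0}(y)$. Recursively, let $f_{i-1}(A,y_1,\dots,y_{i-1})$ be the supremum of the areas of axis-parallel rectangles under the graph of $y_i\mapsto f_i(A,y_1,\dots,y_i)$. These functions are semialgebraic, bounded by $A^c$, and supported where the $y$-variables have norm at most $A^c$.

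By (F2), the set $\{y_i:f_i>t\}$ has length at most $\min\{A^c,cf_{i-1}/t\}$. Integrate in $t$, splitting at $t=A^{-a}$. For any fixed $a>0$,
$$f_{i-1}\le\int f_i\,dy_i\le c_a\,f_{i-1}\log A+A^{c-a}.$$
Taking $a$ large and iterating gives
$$f_0(A)\le V(A,E_0)\le c\,f_0(A)(\log A)^n+o(1).$$
By (F3), $f_0(A)/A^{2r}$ tends to a positive finite limit.

For algebraic data, choose $K$ and the norm on $\mathcal F$ with algebraic coefficients. Quantifier elimination then computes $f_0$. It also decides, for each rational $a$, whether $f_0(A)/A^a$ has a positive finite limit. Enumerating the rationals finds $2r$. ∎

## 6. Proof of Theorem 3

In all the applications, we use the following consequence of (2). If the ball $|x|\le A$ is partitioned into classes $\mathcal X$, then
$$V(A)\le\sum_{\mathcal X}\frac{\operatorname{vol}\bigcup_{x\in\mathcal X}T_x}{\inf_{x\in\mathcal X}\operatorname{vol}T_x}. \tag{12}$$
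The *dyadic class* of $x$ is given by the numbers $\rho_j$, where $\rho_j$ is the least element of $\{1,2,4,\dots\}$ that is at least $|x_j|$.

In this section write $n=n_r$ and $m=n_t$, and let $K=\mathcal S$ be the torus of phases. Condition (G1) is invariant under permuting columns. In estimating tubes, we may therefore order the antennas so that $|x_1|\ge\dots\ge|x_m|$. Set $\rho_j=1$ for $j>m$.

### Lower bound on the volume of a tube

We claim that
$$\operatorname{vol}T_x\gtrsim\rho_1^n\,\rho_2\rho_3\cdots\rho_{n+1}. \tag{13}$$
This is trivial if $|x_1|\le1$. Otherwise, put $\zeta_j=x_je^{\mathrm i\theta_j}$ and $y=H_0\zeta$, and fix $0\le l\le\min\{n,m-1\}$.

For almost every $\theta$, all $y_a$ are nonzero. Use radial and angular unit vectors at each $y_a$. In the differential at $\phi=0$, take the minor with

- all $n$ angular rows and the first $l$ radial rows;
- the columns $\phi_1,\dots,\phi_n,\theta_2,\dots,\theta_{l+1}$.

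The $\phi_a$ column has angular entry $|y_a|$ and no other nonzero entry. The $a$-th radial entry of the $\theta_j$ column is $-\operatorname{Im}(\bar y_ah_{aj}\zeta_j)/|y_a|$. So this minor has the same modulus as
$$\prod_{a>l}\bar y_a\cdot\det\bigl[\operatorname{Im}(\bar y_ah_{aj}\zeta_j)\bigr]_{a\le l,\ 2\le j\le l+1}.$$

This is a trigonometric polynomial in $\theta_1$. Its coefficient of $e^{-\mathrm in\theta_1}$ has modulus
$$2^{-l}\,|x_1|^n\prod_{a=1}^n|h_{a1}|\cdot\bigl|\det[h_{aj}]_{a\le l,\ 2\le j\le l+1}\bigr|\cdot\prod_{j=2}^{l+1}|x_j|.$$
The maximum modulus of a trigonometric polynomial is at least the modulus of any coefficient. Take $l=\min\{n,\#\{j\ge2:|x_j|>1\}\}$. Then (G1) and (3) give (13).

### Upper bounds on volumes

Absorb the phase of the first antenna into the receive phases. Write $e^{\mathrm i\phi_a}=\bigl(\frac{1+\mathrm it_a}{1-\mathrm it_a}\bigr)^2$ with $t_a\in[-1,1]$. The tubes of one dyadic class lie in the image of
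$$(t,\xi,z)\mapsto\operatorname{diag}(e^{\mathrm i\phi})H_0(\rho_1\xi_1,\dots,\rho_m\xi_m)^{\mathsf T}+z,$$
where $\xi_1\in[0,1]$, the other $\xi_j$ lie in the complex unit disc, and $|z|\le1$.

The real differential has $n+1$ columns of norm $O(\rho_1)$. For each $j\ge2$, it has two columns of norm $O(\rho_j)$. Its other columns have norm one. Hadamard's inequality and Lemma 3, in output dimension $2n$, give
$$\operatorname{vol}\bigcup T_x\lesssim\rho_1^{n+1}\cdot\bigl(\text{product of the first }n-1\text{ terms of }\rho_2,\rho_2,\rho_3,\rho_3,\dots\bigr). \tag{14}$$

For a single tube, only the phase of each $\xi_j$ with $j\ge2$ varies. The same argument gives
$$\operatorname{vol}T_x\lesssim\rho_1^n\,\rho_2\cdots\rho_m. \tag{15}$$

### Upper bound on $V$

Let $p=\lceil n/2\rceil$. By (13) and (14), one class contributes to (12) at most a constant times
$$\frac{\rho_1\cdots\rho_p}{\rho_{p+1}}\quad\text{if }n=2p-1,\qquad\frac{\rho_1\cdots\rho_p}{\rho_{p+2}}\quad\text{if }n=2p.$$

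Sum over dyadic $2A\ge\rho_1\ge\dots\ge\rho_m\ge1$. If the denominator equals $\rho$, the later variables have at most $(1+\log_2\rho)^m$ choices. The dyadic sum of $(1+\log_2\rho)^m/\rho$ converges.

Each of the first $\min\{p,m\}$ variables contributes $O(A)$. If $n=2p$ and $m>p$, the remaining variable $\rho_{p+1}$ contributes $O(\log A)$. Thus
$$V(A)\lesssim A^{\min\{p,m\}}(\log A)^k,$$
with $k$ as in Theorem 3.

### Lower bound on $V$

Return to the original ordering of the antennas. Put $l=\lceil q/2\rceil=\min\{p,m\}$, and note that $q$ is even exactly when $k=1$. For $\alpha\in\mathbb R^q$, let
$$x(\alpha)=(\alpha_1,\ \alpha_2+\mathrm i\alpha_3,\ \alpha_4+\mathrm i\alpha_5,\ \dots),$$
with missing coordinates set to zero.

At $\alpha^0=(\frac12,0,\dots,0)$, the map $\alpha\mapsto(|(H_0x(\alpha))_a|)_{a\le q}$ has derivative with rows
$$|h_{a1}|\,(1,\operatorname{Re}g_{a2},-\operatorname{Im}g_{a2},\dots).$$
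By (G2), it is a diffeomorphism on a small cube $\mathcal Q$ centred at $\alpha^0$. By homogeneity, it is injective on $A\mathcal Q$ with Jacobian of modulus $\asymp1$. If $\mathcal Q$ is small enough, then on $A\mathcal Q$ we also have $|x(\alpha)|\le A$ and $|(H_0x(\alpha))_a|\asymp A$ for all $a$.

For $\alpha\in A\mathcal Q$, consider the outputs
$$y_a=e^{\mathrm i\phi_a}\bigl(|(H_0x(\alpha))_a|+\beta_a\bigr),$$
where $\beta_a=0$ for $a\le q$ and $0<\beta_a<1/n$ for $a>q$. They lie in $T_{x(\alpha)}$. This parametrization is injective, and $dy\asymp A^n\,d\alpha\,d\beta\,d\phi$. Hence
$$V(A)\gtrsim A^n\int_{A\mathcal Q}\frac{d\alpha}{\operatorname{vol}T_{x(\alpha)}}.$$

If $q=2l-1$, then (15) gives $\operatorname{vol}T_{x(\alpha)}\lesssim A^{n+l-1}$, so $V(A)\gtrsim A^l$.

If $q=2l$, then (15) gives $\operatorname{vol}T_{x(\alpha)}\lesssim A^{n+l-1}(1+|\alpha_q|)$, so $V(A)\gtrsim A^l\log A$.

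These match the upper bound, and Theorem 1 completes the proof. ∎

The double logarithm has a simple meaning. With $2l$ receive antennas, $2l-1$ amplitudes resolve $l$ strong transmit antennas. The spare amplitude measures the power of one further antenna up to a constant factor, and there are about $\log P$ such power levels.

## 7. Proof of Theorem 4

### (a) Block fading

Let $K$ be the unit ball of the operator norm, and put $J=\min\{n_t,n_r,L\}$. Write $\sigma_i$ for singular values in decreasing order, padded with zeros. By (3),
$$\operatorname{vol}T_x\asymp\prod_i(1+\sigma_i(x))^{2n_r}.$$

If $y\in T_x$, then $\sigma_i(y)\le\sigma_i(x)+1$ and $\sigma_{J+1}(y)\le1$. So the integrand of (2) is at most a constant times
$$\prod_{i\le J}(1+\sigma_i(y))^{-2n_r},$$
and it vanishes unless $\sigma_1(y)\le A+1$ and $\sigma_{J+1}(y)\le1$.

Conversely, suppose $\sigma_1(y)\le A/L$ and $\sigma_{J+1}(y)\le1/L$. The truncated singular value decomposition gives an admissible $x$ with $y\in T_x$ and singular values $\sigma_1(y),\dots,\sigma_J(y)$. On this set the bound on the integrand is therefore attained up to a constant.

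Lebesgue measure induces on the singular values a density proportional to
$$\prod_i\sigma_i^{2|L-n_r|+1}\prod_{i<j}(\sigma_i^2-\sigma_j^2)^2,$$
with indices up to $\min\{L,n_r\}$ (see [5]). This is at most $\prod_i\sigma_i^{2(L+n_r-2i)+1}$, and is comparable to it when $\sigma_i\ge2\sigma_{i+1}$ for all $i$. Dyadic decomposition gives
$$V(A)\asymp\sum_{A\ge\rho_1\ge\dots\ge\rho_J\ge1}\ \prod_{i\le J}\rho_i^{2(L+1-2i)}.$$

The positive exponents contribute $A^{2m_*(L-m_*)}$, and the negative exponents contribute a constant. A zero exponent occurs exactly when $L$ is odd and $(L+1)/2\le J$. It contributes $\log A$. ∎

### (b) SIMO fading with arbitrary covariance

Let $K$ be the unit ball, and let $g$ be the claimed value of $r$. For $E\subset\{1,\dots,L\}$, let $B_E$ consist of the rows indexed by $E$, and let $\mathcal B_E$ be its column space. Let $g(E)$ be the generic complex rank of
$$\xi\mapsto\bigl((\operatorname{diag}(\xi)b_a)|_E\bmod\mathcal B_E\bigr)_{a\le n_r}.$$
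This map factors through the corresponding map for the full index set, whose rank is $g$. So $g(E)\le g$.

The map $(\xi,S)\mapsto\operatorname{diag}(\xi|_E)B_ES$ has maximal complex rank $n_r\operatorname{rank}B_E+g(E)$. To see this, differentiate at a generic point and divide the $j$-th row of the output by $\xi_j$.

Fix a dyadic class, write $x_j=\rho_j\xi_j$, and put $E_t=\{j:\log\rho_j>t\}$. In the real differential of the noiseless output, rows with time index $j$ carry a factor $\rho_j$. A nonzero minor uses at most $2(n_r\operatorname{rank}B_{E_t}+g)$ rows with time index in $E_t$. Lemma 3 gives
$$\log\operatorname{vol}\bigcup T_x\le2\int_0^{\log2A}(n_r\operatorname{rank}B_{E_t}+g)\,dt+c.$$

Now choose independent rows of $B$ greedily, in decreasing order of $\rho_j$, among those with $\rho_j>1$. Formula (3) gives
$$\log\operatorname{vol}T_x\ge2n_r\int_0^{\log2A}\operatorname{rank}B_{E_t}\,dt-c.$$
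By (12), $V(A)\lesssim A^{2g}(\log A)^L$.

For the reverse bound, every tube has volume $O(A^{2n_rQ})$. Their union is the unit neighbourhood of $A$ times a fixed set that contains a manifold of real dimension $2(n_rQ+g)$. Hence $V(A)\gtrsim A^{2g}$. ∎

### (c) A fractional pre-log

Let $K$ be the unit ball. The map from $S$ to the noiseless output is bidiagonal, with diagonal $x_0$ and subdiagonal $x_1$. Its minors include $x_0^L$ and $x_1^{L-1}$. With $\alpha=\max\{1,|x_0|\}$ and $\beta=\max\{\alpha,|x_1|\}$, formula (3) gives
$$\operatorname{vol}T_x\asymp\max\{\alpha^{2L},\beta^{2L-2}\}.$$

On $T_x$ we have $|y_1|\lesssim\alpha$, and $|y_j|\lesssim\beta$ for $j\ge2$. Applying (12) with dyadic $\alpha$ and $\beta$ gives
$$V(A)\lesssim\sum_{\alpha\le\beta\le2A}\min\{\alpha^2,(\beta/\alpha)^{2L-2}\}\lesssim A^{2-2/L}.$$

For the lower bound, take $x_1=A/2$, $s_L=0$ and $x_0=A^{1-1/L}\xi$ with $|\xi|\le1$. These tubes have volume $O(A^{2L-2})$. As $A\to\infty$, the rescaled noiseless output
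$$(y_1/A^{1-1/L},\ y_2/x_1,\ \dots,\ y_L/x_1)$$
converges in $C^1$ to $(\xi s_1,s_1,\dots,s_{L-1})$. The limit is a local diffeomorphism where $s_1\ne0$, so for large $A$ the rescaled outputs contain a fixed ball. The union of the tubes therefore has volume $\gtrsim A^{2-2/L}A^{2L-2}$. Thus $V(A)\asymp A^{2-2/L}$.

Finally, take the input $\sqrt P\,X$ with $X$ fixed, and Gaussian $S,Z$. At a cost of $\log3$, reveal to the receiver which of the events $\{X_0\ne0\}$, $\{X_0=0\ne X_1\}$, $\{X=0\}$ occurred. Put $j=L,\ L-1,\ 0$ respectively.

On each event, only $j$ outputs contain signal, so $h(Y)\le j\log P+O(1)$. The bidiagonal matrix has rank $j$, so Fatou's lemma gives $\liminf h(Y\mid X)/\log P\ge j$. Hence $I(X;Y)=o(\log P)$. ∎

## 8. Scope

The constant in Theorem 1 is not evaluated, so the results do not give fading numbers. Singular correlation within a block is allowed, but regularity excludes stationary processes that are perfectly predictable from their past, such as strictly bandlimited fading.

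## References

1. S. Yang and S. Shamai, "On the multiplexing gain of discrete-time MIMO phase noise channels," *IEEE Trans. Inf. Theory* 63, 2017.
2. A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory* 49, 2003.
3. A. Lapidoth, "On phase noise channels at high SNR," *IEEE Inf. Theory Workshop*, 2002.
4. A. Lapidoth, "On the high-SNR capacity of noncoherent networks," *IEEE Trans. Inf. Theory* 51, 2005.
5. L. Zheng and D. Tse, "Communication on the Grassmann manifold," *IEEE Trans. Inf. Theory* 48, 2002.
6. W. Yang, G. Durisi and E. Riegler, "On the capacity of large-MIMO block-fading channels," *IEEE J. Sel. Areas Commun.* 31, 2013.
7. K.-H. Ngo, S. Yang and M. Guillaud, "The optimal DoF for the noncoherent MIMO channel with generic block fading," arXiv:2009.11556.
8. Y. Liang and V. V. Veeravalli, "Capacity of noncoherent time-selective Rayleigh-fading channels," *IEEE Trans. Inf. Theory* 50, 2004.
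9. V. I. Morgenshtern, E. Riegler, W. Yang, G. Durisi, S. Lin, B. Sturmfels and H. Bölcskei, "Capacity pre-log of noncoherent SIMO channels via Hironaka's theorem," arXiv:1204.2775.
10. G. Koliander, E. Riegler, G. Durisi and F. Hlawatsch, "Degrees of freedom of generic block-fading MIMO channels without a priori channel state information," arXiv:1310.2490.
11. Y. Xiong, W. Zhao, F. Liu, S. Jin and J. Zhang, "Exact degrees of freedom of spatially sparse MIMO channels without prior CSI," arXiv:2609.07926.
12. Yu. M. Shtarkov, "Universal sequential coding of single messages," *Probl. Inf. Transm.* 23, 1987.
13. N. H. Katz and K. M. Rogers, "On the polynomial Wolff axioms," *Geom. Funct. Anal.* 28, 2018.
14. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
15. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
16. R. Wongkew, "Volumes of tubular neighbourhoods of real algebraic varieties," *Pacific J. Math.* 159, 1993.
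17. Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Springer, 2004.
18. G. Comte, J.-M. Lion and J.-P. Rolin, "Nature log-analytique du volume des sous-analytiques," *Illinois J. Math.* 44, 2000.
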